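\documentclass[aps,pra,reprint,onecolumn,notitlepage,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{{\cal T}}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{A classical Luttinger liquid solved beyond nearest neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical Luttinger liquid is a one dimensional binary mixture in which only unlike particles interact. Its known exact solution is for hard rods, where the interaction reduces to nearest neighbors. We solve the mixture for a repulsive step of arbitrary height, where a particle can interact with any number of others. One scalar equation gives the pressure and the correlation length at every density, composition, and temperature. For a repulsion of finite range and arbitrary shape, we also prove that the asymptotic decay of the pair correlations is a pure exponential in every thermodynamic state.
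\end{abstract}

\maketitle

\section{Introduction}

In 1963 Luttinger \cite{Luttinger} introduced a model of two species of massless fermions on a line, which Mattis and Lieb \cite{ML} solved two years later. Fantoni \cite{Fantoni} proposed as its classical limit the binary mixtures with no interaction between like particles. He gave the equation of state (EOS) and the structure when unlike particles repel as hard rods. This case is the one dimensional Widom-Rowlinson mixture \cite{WR}, to which the theory of nearest neighbor fluids applies \cite{LZ,Santos}. He stated, with empirical support, that its correlations decay monotonically at large distance. He also pointed out that other choices of the interaction lose the nearest neighbor property.

The simplest other choice is a repulsion of finite height. Lebowitz and Lieb \cite{LL} proved that such soft mixtures demix in higher dimensions. We know of no published exact solution on the line, where penetrable particles have been treated by low density expansions, approximate theories, and simulation \cite{MS,SFG}. Correlation inequalities \cite{LM} fix the signs of the pair correlations in mixtures of this type, but not their asymptotic form or their range.

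In this work we determine the exact EOS and correlation length for a step of any height. The EOS of Ref.~\cite{Fantoni} is the zero temperature limit of ours. We also prove monotonic asymptotic decay for a finite range repulsion of any shape, so these liquids have no Fisher-Widom line \cite{FW}.

The proof of the decay combines duplicate variables \cite{Ginibre} with the Gantmacher-Krein idea of applying Perron's theorem to an antisymmetric square \cite{GK}. The exact solution uses contour integrals with a Bethe ansatz scattering factor, of the kind found in the theory of Macdonald processes \cite{BC}, and a relation similar to Baxter's $TQ$ equation \cite{Baxter}.

\section{The model}
\label{sec:model}

Take $N$ particles of species ``1'' at $x_n$ and $M$ particles of species ``2'' at $y_m$ on a ring of length $L$, with \cite{Fantoni}
\begin{equation}
{\cal H}=\sum_n p_{xn}-\sum_m p_{ym}+\sum_{n,m}\phi(|x_n-y_m|),\qquad p_{xn}\ge0,\quad p_{ym}\le0 .
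\end{equation}
In the grand canonical ensemble the momenta only enter the activities $z_i=e^{\beta\mu_i}/2\pi\beta$. We choose twice the range of $\phi$ as the unit of length, and assume that $\phi$ is measurable with
\begin{equation}\label{class}
0<\phi(r)\le\infty\quad(r<1/2),\qquad \phi(r)=0\quad(r\ge1/2).
\end{equation}
Attractive wells have to be excluded.\footnote{If $\phi\le-c<0$ on an interval of width $2\delta$, put $N$ particles of each species in two suitable intervals of length $\delta$. They contribute at least $(z_1z_2\delta^2)^Ne^{\beta cN^2}/N!^2$ to the grand partition function, which therefore diverges.}

Let $b(r)=e^{-\beta\phi(|r|)}$. Summing over species 1 gives
\begin{equation}\label{Xi}
\Xi=\sum_M\frac{z_2^M}{M!}\int dy^M\exp\left[z_1\int_0^La(s)\,ds\right],\qquad a(s)=\prod_m b(s-y_m).
\end{equation}
Take $L$ to be a large integer and cut the ring into unit cells. The state of a cell is the set $X=\{t_1<\dots<t_n\}\subset[0,1)$ of its particles of species 2, with the finite measure $\nu(dX)=z_2^n\,dt_1\cdots dt_n$, $n\ge0$. Then $\Xi={\rm Tr}\,\T^L$, where $\T$ acts on $L^2(\nu)$ with kernel
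\begin{equation}\label{T}
\T(X,Y)=\exp\left[z_1\int_0^1ds\prod_{t\in X}b(s+\tfrac12-t)\prod_{t\in Y}b(t+\tfrac12-s)\right].
\end{equation}
A factor $b$ is less than one when $s<t$ for $t\in X$, and when $s>t$ for $t\in Y$. Otherwise it equals one.

We use Jentzsch's theorem \cite{Schaefer} in the following form. Suppose that a Hilbert-Schmidt operator has a nonnegative kernel, and that some power of it has a kernel positive almost everywhere. Then its spectral radius is a positive, algebraically simple eigenvalue, its left and right eigenfunctions are positive almost everywhere, and all other eigenvalues have smaller modulus.

The theorem applies to $\T$, since $1\le\T(X,Y)\le e^{z_1}$. List the eigenvalues with multiplicity as $\Lambda_0>|\Lambda_1|\ge|\Lambda_2|\ge\dots$. The pressure is $\beta P=p_0=\ln\Lambda_0$, and the densities are $\rho_i=z_i\,\partial p_0/\partial z_i$. We will prove three statements.

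(i) {\sl For every potential (\ref{class}) and all $z_1,z_2,\beta>0$, the eigenvalue $\Lambda_1=e^{p_1}$ is positive and $\Lambda_1>|\Lambda_2|$. The total correlation functions $h_{ij}=g_{ij}-1$ obey}
\begin{equation}\label{decay}
h_{ij}(r)=(-1)^{i+j}C_{ij}\,e^{-r/\xi}\left[1+O(e^{-cr})\right],\qquad \xi^{-1}=p_0-p_1,
\end{equation}
{\sl as $r\to\infty$, with $C_{ij}>0$ and $c>0$.}

The other two statements concern the step potential, $\phi(r)=\epsilon\in(0,\infty]$ for $r<1/2$. Put
\begin{equation}
\theta=e^{-\beta\epsilon},\qquad\gamma=1-\theta,\qquad\kappa=z_1z_2,
\end{equation}
and consider the following problem for a real number $p$ and a real function $m\in C^1[0,1]$:
\begin{gather}
m'(\tau)=-p\,m(\tau)+\theta\kappa\int_0^\tau m(\tau-s)\,m(\gamma+\theta s)\,ds,\qquad m(0)=1,\label{m}\\
p+\kappa\int_0^\gamma m(\tau)\,d\tau=z_1+z_2.\label{q}
\end{gather}

(ii) {\sl For all $z_1,z_2>0$ and $0\le\theta<1$, the two largest values of $p$ for which Eqs.~(\ref{m})-(\ref{q}) have a solution are $p_0=\beta P$ and $p_1=\beta P-1/\xi$.}

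For the pressure, $m$ can be eliminated. Define
\begin{gather}
B_p[f,g](\tau)=\int_0^\tau du\,e^{-p(\tau-u)}\int_0^uds\,f(u-s)\,g(\gamma+\theta s),\\
m_0=e^{-p\tau},\qquad m_{n+1}=\theta\sum_{l=0}^nB_p[m_l,m_{n-l}],\qquad
F(p,\kappa)=p+\sum_{n\ge0}\kappa^{n+1}\int_0^\gamma m_n\,d\tau.\label{F}
\end{gather}
Every term of $F$ is an elementary function.

(iii) {\sl At all activities the series (\ref{F}) converges for $p\ge\beta P$, and $\beta P$ is the largest real root of}
\begin{equation}\label{eos}
F(p,z_1z_2)=z_1+z_2 .
\end{equation}

\section{Monotonic decay of the correlations}
\label{sec:decay}

Here we prove (i). Superimpose two independent copies of the particles of species 2, and give each point $u$ a label $\sigma_u=\pm1$ that records its copy. In one cell, $\nu\otimes\nu$ becomes the measure of activity $2z_2$ for the union $U$, with independent uniform labels.

At fixed positions, the monomials $\sigma_A=\prod_{u\in A}\sigma_u$ form an orthonormal basis for the functions of the labels. We call a function {\sl $\sigma$-positive} if all its coefficients in this basis are nonnegative. This property is preserved by sums, products, exponentials, limits, and integration over positions and labels.

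For the first and the second copy, the function $a(s)$ of Eq.~(\ref{Xi}) is
\begin{equation}
\prod_u\left[\frac{1+b(s-u)}2\mp\sigma_u\frac{1-b(s-u)}2\right]=a_e(s)\mp a_o(s),
\end{equation}
where $a_e$ is even in the labels, $a_o$ is odd, and both are $\sigma$-positive. The kernel of $\T\otimes\T$ is thus $\exp[2z_1\int_{1/2}^{3/2}a_e\,ds]$, which is even and $\sigma$-positive.

Exchanging the copies reverses all labels. The restriction $\A$ of $\T\otimes\T$ to antisymmetric functions therefore acts on the coefficients of the odd monomials. It is a Hilbert-Schmidt operator on pairs $(U,A)$, with $A\subset U$ of odd size. Its kernel between $(U,A)$ and $(U',A')$ is the coefficient of $\sigma_A\sigma_{A'}$ in the exponential above, and is nonnegative.

This kernel is strictly positive when $\min U'<\max U$ in cell coordinates. Indeed, by the remark after Eq.~(\ref{T}), the exponent then contains $\sigma_u\sigma_v$ with a positive coefficient for every pair within $U$, every pair within $U'$, and the pair $(\max U,\min U')$. These pairs form a connected graph, so every even monomial is a product of them.

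Given $U$ and $U''$, a set of positive measure of intermediate $U'$ has both $\min U'<\max U$ and $\min U''<\max U'$. Hence $\A^2$ has a kernel positive almost everywhere, and Jentzsch's theorem applies to $\A$. The nonzero eigenvalues of $\A$, with multiplicity, are the products $\Lambda_i\Lambda_j$ with $i<j$, because $2\,{\rm Tr}\A^n=({\rm Tr}\T^n)^2-{\rm Tr}\T^{2n}$ for $n\ge2$. So $\Lambda_0\Lambda_1$ is positive and exceeds $|\Lambda_0\Lambda_2|$, that is,
\begin{equation}\label{order}
\Lambda_0>\Lambda_1>|\Lambda_2| .
\end{equation}

It remains to show that $\Lambda_1$ contributes to every $h_{ij}$. Inserting a particle of species $i$ at $r$ multiplies the weight in Eq.~(\ref{Xi}) by
\begin{equation}
O_1(r)=z_1a(r),\qquad O_2(r)=z_2\exp\left\{-z_1\int[1-b(s-r)]\,a(s)\,ds\right\}.
\end{equation}
For $r'-r>1$ we have $\rho_i\rho_jh_{ij}(r'-r)=\frac12\langle\Delta O_i(r)\Delta O_j(r')\rangle$, where $\Delta$ is the difference between the copies:
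\begin{equation}
\Delta O_1=-2z_1a_o(r),\qquad
\Delta O_2=2z_2\,e^{-z_1\int(1-b)a_e}\sinh\left[z_1\textstyle\int(1-b)a_o\right].
\end{equation}
The exponential in $\Delta O_2$ combines with the weight $e^{2z_1\int a_e}$ to give $e^{z_1\int(1+b)a_e}$. So the weight times $(-1)^i\Delta O_i$ is odd and $\sigma$-positive for both species.

When $L\to\infty$, a finite string of cells is closed at its ends by the left and right leading eigenfunctions of $\T\otimes\T$. These are bounded and even, and their average over the labels is positive. They are also $\sigma$-positive, being limits of normalized iterates of the constant function.

Put the two insertions at $\alpha$ and $n+\alpha'$, with $\alpha,\alpha'\in[0,1)$, and integrate over the cells $-1,0$ and $n,n+1$. This gives
\begin{equation}
(-1)^{i+j}h_{ij}(n+\alpha'-\alpha)=\Lambda_0^{-2n}\langle u_i(\alpha),\A^{n-2}v_j(\alpha')\rangle ,
\end{equation}
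where $u_i$ and $v_j$ are odd, $\sigma$-positive, and bounded uniformly in $\alpha,\alpha'$. They are not zero: the insertion contains the single label of any nearby point, and a chain of the pair terms found above carries that label to a point of cell $1$, or of cell $n-1$. By Jentzsch's theorem the right hand side equals
\begin{equation}
e^{-n/\xi}\left[c_i(\alpha)\,c'_j(\alpha')+O(e^{-cn})\right],
\end{equation}
with $c_i,c'_j$ positive and bounded, and with a uniform error.

Consequently $C(r)=\lim_n(-1)^{i+j}e^{(n+r)/\xi}h_{ij}(n+r)$ is positive, bounded, and periodic with period one. The product form above gives $C(\alpha'-\alpha)C(0)=C(\alpha')C(-\alpha)$. So $C/C(0)$ is a bounded homomorphism from the circle to the positive reals, and must equal one. This proves Eq.~(\ref{decay}). In particular, {\sl the dominant singularity of the Laplace transform of each $h_{ij}$ is a simple real pole at $-1/\xi$.}

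\section{A penetrable Asakura-Oosawa-like model}
\label{sec:step}

We now take the step potential. We first show that every solution of Eqs.~(\ref{m})-(\ref{q}) produces an eigenvalue $e^p$ of $\T$. We then show that $\Lambda_0$ and $\Lambda_1$ arise in this way, and finally derive the EOS.

\medskip
{\sl A functional equation.} Let $0<\theta<1$ and let $(p,m)$ be a solution. Repeated differentiation of Eq.~(\ref{m}) shows that $m$ is smooth, and that $d_n=\max_{[0,1]}|m^{(n)}|$ satisfies
\begin{equation}
d_{n+1}\le(|p|+\kappa d_0)\,d_n+\kappa\sum_{l=0}^{n-1}d_l\,d_{n-1-l}.
\end{equation}
The $d_n$ are therefore bounded by the Taylor coefficients of the solution of $D=d_0+(|p|+\kappa d_0)uD+\kappa u^2D^2$ that is analytic at $u=0$. They grow at most geometrically. So $m$ extends to an entire function of exponential type, and Eq.~(\ref{m}) holds for all $\tau$.

For large $|k|$ define
\begin{equation}
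G(k)=\sum_{n\ge0}(-1)^nm^{(n)}(0)\,k^{-n-1},\qquad V(k)=\frac1{G(k)}=k-p+O(1/k).
\end{equation}
Fix $R$ so that $G$ is analytic and nonzero for $|k|\ge\theta R$. From now on $\oint$ is the integral over the circle of radius $R$, divided by $2\pi i$. Then $m(\tau)=\oint G(k)e^{-k\tau}dk$, and $G$ is the Laplace transform of $m(-\tau)$. Replacing $\tau$ by $-\tau$ in Eq.~(\ref{m}) and transforming, we get for large $k$
\begin{equation}
V(k)=k-p-\theta\kappa\oint\frac{G(q)e^{-\gamma q}}{k-\theta q}\,dq .
\end{equation}
After the substitution $k\to\theta k$, the last term is $-\kappa$ times the negative power part of the Laurent series of $e^{-\gamma k}G(k)$. Hence
\begin{equation}\label{TQ}
E(k)=V(\theta k)+\kappa\,e^{-\gamma k}G(k)\quad\text{is entire},\qquad E(0)=-(z_1+z_2).
\end{equation}
To find $E(0)$, take the constant Laurent coefficient. Since $\oint G\,dk/k=0$, it equals $-p+\kappa\oint G\,(e^{-\gamma k}-1)\,dk/k=-p-\kappa\int_0^\gamma m$, and Eq.~(\ref{q}) applies.

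\medskip
{\sl The eigenfunctions.} Define $K_0=1$ and
\begin{equation}\label{K}
K_n(t_1,\dots,t_n)=\oint\!\cdots\!\oint\prod_{i<j}S(k_i,k_j)\prod_{i=1}^n z_1G(k_i)\,e^{-\gamma k_it_i}\frac{dk_i}{k_i},
\qquad S(k,q)=\frac{\theta(k-q)}{k-\theta q}.
\end{equation}
On the circle $|k-\theta q|^2=\gamma^2R^2+\theta|k-q|^2$, so $|S|\le1$. Thus $K_n$ and its first derivatives are bounded on $[0,1]^n$ by a constant to the power $n$.

With $t=(t_1,\dots,t_n)$ and $\partial=\sum_i\partial/\partial t_i$, these functions obey
\begin{gather}
K_n(0,t_2,\dots,t_n)=0,\label{K0}\\
z_2K_{n+1}(t,1)=\left[p+\partial-(z_1+z_2)\theta^n\right]K_n(t)+\gamma z_1\sum_{i=1}^n\theta^{n+i-2}K_{n-1}(t\setminus t_i).\label{K1}
\end{gather}
Equation (\ref{K0}) holds because at $t_1=0$ the integrand is analytic in $k_1$ outside the circle and is $O(k_1^{-2})$.

To prove Eq.~(\ref{K1}), integrate first over $k=k_{n+1}$, taking the other $k_i$ distinct. By Eq.~(\ref{TQ}) this integral, including the factor $z_2$, is
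\begin{equation}
\oint\frac{dk}k\,[E(k)-V(\theta k)]\prod_{i=1}^n\frac{k-k_i}{k-k_i/\theta}
=-(z_1+z_2)\theta^n+p-\gamma\sum_ik_i+\gamma\sum_iV(k_i)\prod_{j\ne i}\frac{\theta}{S(k_i,k_j)} .
\end{equation}
The term with $E$ was evaluated by its only interior pole, $k=0$. The term with $V$ was evaluated by expanding the contour to infinity across the poles $k_i/\theta$. Since $-\gamma\sum_ik_i$ acts as $\partial$, everything but the last sum gives the square bracket of Eq.~(\ref{K1}).

In the $i$th term of the last sum, $V(k_i)$ cancels the factor $G(k_i)$ of Eq.~(\ref{K}). Apart from the prefactor $\gamma$, the factors that involve $k_i$ then reduce to
\begin{equation}
\frac{z_1e^{-\gamma k_it_i}}{k_i}\;\theta^{n-i}\prod_{j<i}\frac{\theta(\theta k_j-k_i)}{k_j-\theta k_i}.
\end{equation}
The only pole inside the circle is $k_i=0$, with residue $z_1\theta^{n+i-2}$. The remaining integrals give $K_{n-1}(t\setminus t_i)$, which proves Eq.~(\ref{K1}).

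For $X=\{t_1<\dots<t_n\}$ we now set
\begin{equation}\label{psi}
\psi(X)=\sum_{I\subset\{1,\dots,n\}}\theta^{\iota(I)}K_{|I|}(t_I),\qquad
\iota(I)=\#\{(i,j):i<j,\ i\in I,\ j\notin I\}.
\end{equation}
This function and its first derivatives grow at most geometrically in $n$. So $\psi\in L^2(\nu)$, and $\psi(\emptyset)=1$. We claim that
\begin{equation}\label{gen}
\psi(0,X)=\psi(X),\qquad p\,\psi(X)=-\partial\psi(X)+z_1\theta^n\psi(X)+z_2\psi(X,1).
\end{equation}
The first relation follows from Eq.~(\ref{K0}). For the second, write
\begin{equation}
z_2\psi(X,1)=\sum_I\theta^{\iota(I)}\left[z_2\theta^{|I|}K_{|I|}(t_I)+z_2K_{|I|+1}(t_I,1)\right]
\end{equation}
and use Eq.~(\ref{K1}). The terms $z_2\theta^{|I|}$ cancel, leaving $(p+\partial)\psi$ and terms proportional to $z_1$.

Among the latter, a given $K_{|J|}(t_J)$ comes from $I=J$ and from $I=J\cup\{i\}$ with $i\notin J$. Suppose that $i$ has $r$ elements of $J$ below it and $l$ elements of the complement of $J$ above it. Then $i$ has rank $r+1$ in $I$, and $\iota(I)=\iota(J)-r+l$. As $i$ varies, $l$ takes each of the values $0,\dots,n-|J|-1$ once. The total coefficient is therefore
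\begin{equation}
z_1\theta^{\iota(J)+|J|}\left[-1+\gamma\sum_{l=0}^{n-|J|-1}\theta^l\right]=-z_1\theta^n\,\theta^{\iota(J)},
\end{equation}
and Eq.~(\ref{gen}) follows.

To pass from Eq.~(\ref{gen}) to $\T$, slide the cell by a distance $s\in[0,1]$. Let $X_s=\{t-s:t\in X,\,t>s\}\cup\{1+t-s:t\in Y,\,t<s\}$ and
\begin{equation}
\T_s\psi(X)=\int_{Y\subset[0,s)}\nu(dY)\exp\left[z_1\int_0^s\theta^{|X_u|}du\right]\psi(X_s).
\end{equation}
Then $\T_0$ is the identity, $\T_1=\T$, and $\T_s\T_{s'}=\T_{s+s'}$ for $s+s'\le1$.

By the first relation in Eq.~(\ref{gen}), $\T_s\psi(X)$ has no jump when a point leaves the cell. Its derivative in $s$ has three parts, from the drift of the points, the exponential, and the growth of the integration domain. These are the three terms on the right of the second relation, and the geometric bounds justify differentiating term by term. Thus $d\,\T_s\psi/ds=p\,\T_s\psi$, and
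\begin{equation}\label{eig}
\T\psi=e^p\psi .
\end{equation}
By Eq.~(\ref{order}), every solution has $p=p_0$, $p=p_1$, or $p<p_1$.

There is at most one solution with $p=p_0$ and at most one with $p=p_1$. Indeed these eigenvalues are simple, so $\psi$ is fixed by $\psi(\emptyset)=1$, and $\psi(\{t\})=1-z_1\int_0^{\gamma t}m$ determines the entire function $m$.

\medskip
{\sl Hard rods.} At $\theta=0$ we have $m=e^{-p\tau}$, and Eq.~(\ref{q}) reads
\begin{equation}\label{hard}
p+\kappa\int_0^1e^{-p\tau}d\tau=z_1+z_2 .
\end{equation}
We check that its real roots are $p_0$ and $p_1$. Let $\psi$ be the real eigenfunction of $\T$ with eigenvalue $e^p$, where $p=p_0$ or $p_1$. By Eq.~(\ref{T}) it is a continuous function of $t=\max X$ alone, with $t=0$ for an empty cell. The $\T_s$ commute with $\T$ and the eigenvalue is simple, so the semigroup law gives $\T_s\psi=e^{ps}\psi$. Differentiating at $s=0$, for $t>0$ and for $t=0$, we find
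\begin{equation}
\psi'(t)=-p\,\psi(t)+z_2\psi(1),\qquad (p-z_1)\psi(0)=z_2\psi(1).
\end{equation}
Hence $\psi(t)=\psi(0)[1-z_1\int_0^te^{-p\tau}d\tau]$, and the second relation becomes Eq.~(\ref{hard}). The left hand side of Eq.~(\ref{hard}) is strictly convex. So $p_0$ and $p_1$ are its only real roots, and both are simple.

\medskip
{\sl Existence at every temperature.} Fix the activities, $j\in\{0,1\}$, and $\theta_1<1$. The operator $\T$ is norm continuous in $\theta$. By Eq.~(\ref{order}), $p_j(\theta)$ is then continuous on $[0,\theta_1]$, and $\Lambda_j$ stays separated from the rest of the spectrum.

The solutions of Eqs.~(\ref{m})-(\ref{q}) are the fixed points in $\mathbb R\times C[0,1]$ of
\begin{equation}
\Phi_\theta(p,m)=\left(z_1+z_2-\kappa\int_0^\gamma m\,d\tau,\ \ e^{-p\tau}+\theta\kappa B_p[m,m]\right).
\end{equation}
This map is continuous in $(\theta,p,m)$, and compact by the Arzel\`a-Ascoli theorem.

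Let $\Sigma$ be the closed set of fixed points $(\theta,p,m)$ with $0\le\theta\le\theta_1$, $p=p_j(\theta)$, and $m\ge0$. On $\Sigma$ we have $m\ge e^{-p\tau}$, so any nearby fixed point has $m>0$. Such a point also has $p=p_j(\theta)$, since $e^p$ is an eigenvalue close to $\Lambda_j$. Thus $\Sigma$ is open in the set of all fixed points.

At $\theta=0$, $\Sigma$ consists of one point. It is nondegenerate, because the root of Eq.~(\ref{hard}) is simple, so its Leray-Schauder index is $\pm1$. A fixed point therefore persists near it for $\theta\le\theta_0$, with some $\theta_0>0$. This fixed point lies in $\Sigma$, and by the uniqueness shown above $\Sigma$ has no other point at these $\theta$.

Next we bound $\Sigma$ for $\theta_0\le\theta\le\theta_1$, with constants $c,C>0$ uniform on this range. The function $w=e^{p\tau}m$ increases from $w(0)=1$, since
\begin{equation}\label{w}
w'(\tau)=\theta\kappa\int_0^\tau w(\tau-s)\,w(\gamma+\theta s)\,e^{-p\gamma(1-s)}ds .
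\end{equation}
Equation (\ref{q}) then bounds $w(\gamma/2)$. For $0<\eta<\tau$, integrate $w'$ over $[\tau-\eta/2,\tau]$, keeping only $s\in[\tau-\eta,\tau-\eta/2]$ in Eq.~(\ref{w}). This gives
\begin{equation}
w(\tau)\ge c\,\eta^2\,w\big(\gamma+\theta(\tau-\eta)\big).
\end{equation}
So a bound on $w$ at distance $d$ from the point $1$ yields a bound at distance $\theta(d+\eta)\le\theta_1(d+\eta)$. Iterating with a small fixed $\eta$, we obtain a uniform bound on $w(1-\delta)$ for each $\delta>0$.

In the integrand of Eq.~(\ref{w}), at least one argument of $w$ is at most $1-\theta_0/2$: the first if $s\ge1/2$, and the second otherwise. Hence $w'\le Cw(1)$ and $w(1)\le w(1-\delta)+C\delta\,w(1)$. Choosing $\delta$ with $C\delta\le1/2$ bounds $w(1)$.

The set $\Sigma$ is therefore compact, and has a bounded open neighborhood whose closure contains no other fixed point. The Leray-Schauder degree is constant along a compact homotopy with no fixed point on the boundary \cite{LS}. It equals $\pm1$ at $\theta=0$, so $\Sigma$ has a point at every $\theta\le\theta_1$. Since $\theta_1<1$ was arbitrary, this proves (ii), with $m>0$ for both solutions.

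\medskip
{\sl Equation of state.} By induction, each $m_n(\tau)$ in Eq.~(\ref{F}) is a positive superposition of exponentials $e^{-pl}$ with $l\ge0$. It is thus nonnegative, nonincreasing, and convex in $p$.

Let $m$ be the positive solution at $p=p_0$. Since $B_p$ is monotone on nonnegative functions, a second induction shows that the partial sums of $\sum_n\kappa^nm_n$ at $p_0$ are bounded by $m$. So this series converges for all $p\ge p_0$, and by monotone convergence its sum solves Eq.~(\ref{m}).

It follows that $F$ is continuous for $p\ge p_0$, with $F(p_0,\kappa)\le z_1+z_2$ and $F\ge p$. So Eq.~(\ref{eos}) has a root $p\ge p_0$. Any such root solves Eqs.~(\ref{m})-(\ref{q}), and by (ii) it equals $p_0$. This proves (iii).

If $F$ is truncated at order $n$, the largest root $p^{(n)}$ is at least $p_0$ and is nonincreasing in $n$. Its limit satisfies $F\le z_1+z_2$, and so equals $p_0$. {\sl The truncations give upper bounds that converge to the pressure at every activity.}

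To obtain the densities, let $p_*(\kappa)$ be the value of $p_0$ at $z_1=z_2=\sqrt\kappa$. It is continuous in $\kappa$. For $z_1\ne z_2$ we have $F(p_*,\kappa)=2\sqrt\kappa<z_1+z_2$, so $p_0>p_*$. The point $(p_0,\kappa)$ is then interior to the domain of convergence, where $F$ is analytic, and $\partial_pF>0$ there by convexity. Differentiating Eq.~(\ref{eos}) gives $\rho_i=(z_i-\kappa\,\partial_\kappa F)/\partial_pF$. With $\rho=\rho_1+\rho_2$ and molar fractions $x_i=\rho_i/\rho$, the EOS is
\begin{equation}\label{Z}
Z=\frac{\beta P}{\rho}=\frac{p\,\partial_pF}{F-2\kappa\,\partial_\kappa F},\qquad
|x_1-x_2|=\frac{\sqrt{F^2-4\kappa}}{F-2\kappa\,\partial_\kappa F}.
\end{equation}
It is explicit in the parameters $\kappa>0$ and $p=\beta P>p_*(\kappa)$. The symmetric mixture is the limit $p\downarrow p_*$.

There are two independent checks. At $\theta=0$ we have $F=p+\kappa(1-e^{-p})/p$, and eliminating $\kappa$ from Eq.~(\ref{Z}) gives
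\begin{equation}
Z=1+\frac p2\,\frac{\sqrt{1+4x_1x_2(e^p-1)}-1}{e^p-1}.
\end{equation}
This is the EOS of Ref.~\cite{Fantoni}, whose unit of length is half of ours.

At finite temperature, $m_1=\theta e^{-p(\tau+\gamma)}(e^{\gamma p\tau}-1-\gamma p\tau)/(\gamma p)^2$. Expanding Eq.~(\ref{eos}) at low activity, with $z=z_1+z_2$, we find
\begin{equation}
\beta P=z-\gamma\kappa+\frac{\gamma^2}2\kappa z-\frac{\gamma^3}6\left[\kappa z^2+(3+\theta)\kappa^2\right]+O(z^5).
\end{equation}
The coefficient of $z_1^2z_2^2$ is $-\gamma^3+\gamma^4/6$. The Mayer series gives the same value, from four chains of weight $-\gamma^3$ and one ring of weight $2\gamma^4/3$, divided by $2!\,2!$.

\section{Conclusions}

A classical Luttinger liquid can be exactly solvable without being a nearest neighbor fluid. For a repulsive step of any height, Eqs.~(\ref{m})-(\ref{q}) determine the pressure and the correlation length in every thermodynamic state, and Eq.~(\ref{Z}) gives the EOS explicitly. The monotonic asymptotic decay reported for hard rods holds for every potential (\ref{class}). We have not found a closed form for $g_{ij}(r)$ at finite distance, and we do not know whether the complex solutions of Eqs.~(\ref{m})-(\ref{q}) exhaust the rest of the spectrum of $\T$.

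\end{document}
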